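\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sm}{\mathrm{sm}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Conf}{Conf}
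\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\SL}{SL}

\title{Stable cohomology of Hitchin systems over the regular locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a simple, simply connected complex group. As the curve varies, the Hitchin system of $G$ gives a family of abelian varieties over the moduli space of smooth cameral covers. We determine the rational cohomology rings of the base and of the total space of this family, in a range of degrees that grows linearly with the genus and does not depend on $G$. Both are free graded-commutative algebras, on generators that can be read off from the root arrangement. We also show that the moduli space of smooth spectral curves of any rank is rationally acyclic in the stable range.
\end{abstract}

\maketitle

\section{Introduction}

Hitchin's integrable system \cite{Hi} fibers the moduli space of Higgs bundles on a curve over a vector space of pluricanonical differentials. Away from a discriminant hypersurface the fibers are abelian varieties. This regular part is where the action--angle coordinates are defined, and where Langlands duality becomes duality of abelian varieties \cite{DP}. Its topology is hard to access because the discriminant is very singular. In this paper we let the curve vary and prove the analogue of Mumford's conjecture for the regular part, for every simple group.

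Fix a simple, simply connected complex group $G$ of rank $r$, with Cartan subalgebra $\ft$, Weyl group $W$ and root system $\Phi$. Put $\nu=|\Phi|$. A choice of basic invariants, of degrees $d_1,\dots,d_r\geq 2$, identifies $\fc=\ft/W$ with $\cc^r$. The \emph{universal Hitchin base} is the vector bundle
\[
\B=\Big\{(C,a): a\in \bigoplus_{i=1}^r H^0(C,K^{d_i})\Big\}\longrightarrow \M_g .
\]
The polynomial $\Delta=\prod_{\alpha\in\Phi}\alpha$ is a reduced equation for the discriminant $D\subset\fc$. The \emph{regular locus} is
\[
\B^{\reg}=\{(C,a)\in\B:\ \Delta(a)\in H^0(C,K^{\nu})\text{ has only simple zeros}\}.
\]
At such a point the cameral cover $\widetilde C\to C$, obtained by pulling back $\ft\to\fc$ along $a$, is smooth. Let $\cH^{\reg}\to\B^{\reg}$ be the stack of $G$-Higgs bundles whose invariants lie in the regular locus. All cohomology groups below have rational coefficients.

By theorems of Harer \cite{Ha} and Madsen--Weiss \cite{MW}, the cohomology of $\M_g$ stabilizes to $\qq[\kappa_1,\kappa_2,\dots]$. The corresponding problem for the universal Jacobian was solved by Looijenga \cite{Lo} and Ebert--Randal-Williams \cite{ERW}. For the Hitchin base, Korotkin--Zograf \cite{KZ} and Basok \cite{Bas} computed the divisor classes attached to the discriminant in type $A$. When $G=\SL_2$, the space $\B^{\reg}$ is the principal stratum of quadratic differentials, and the stable cohomology of its projectivization is a polynomial ring on one divisor class by a theorem of Chen--Larson \cite{CL}. We know of no earlier computation of the stable cohomology of $\B^{\reg}$ in rank at least two, or of $\cH^{\reg}$ in any rank.

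The answer is expressed in terms of the arrangement of root hyperplanes $H\subset\ft$. Let $M\subset\ft$ be its complement, let $\pp M=M/\Gm$, and let $M^H\subset H$ be the set of points lying on no other root hyperplane. Write $\qq[\ft]_k$ and $\qq[H]_k$ for the spaces of homogeneous polynomial functions of degree $k$ with rational coefficients. Set
\[
R^{j,k}=\big(H^j(\pp M)\otimes\qq[\ft]_k\big)^W,\qquad
Q^{j,k}=\Big(\bigoplus_H H^j(M^H)\otimes\qq[H]_k\Big)^W .
\]
Viewing $H^*(\pp M)$ as a subring of $H^*(M)$, we define
\[
\res\colon R^{j,k}\to Q^{j-1,k},\qquad \omega\otimes f\longmapsto(\Res_H\omega\otimes f|_H)_H .
\]
For fixed $k$, place the kernel of $\res$ on $R^{j,k}$ in degree $j+2k-2$, and place $Q^{j,k}/\res(R^{j+1,k})$ in degree $j+2k$. Let $V_k$ be the part of positive degree of the direct sum of these spaces over all $j$. We write $\Sym$ for the free graded-commutative algebra.

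\begin{thm}\label{thm:base}
Let $g\geq 8$. There is a ring homomorphism
\[
\Sym(V_0)\longrightarrow H^*(\B^{\reg})
\]
which is an isomorphism in degrees $*\leq(2g-2)/3$. The space $V_0$ is finite dimensional and lies in degrees $1,\dots,r-1$. In particular:
\begin{enumerate}
\item For $\SL_n$ with $n\geq3$, there are two generators in each degree $1,\dots,n-3$ and one in degree $n-2$.
\item In types $B_n$ and $C_n$ with $n\geq3$, there are $4j+1$ generators in each degree $j=1,\dots,n-3$, there are $3n-5$ in degree $n-2$, and there are $n$ in degree $n-1$.
\item In types $B_2$ and $G_2$ there are two generators, both of degree $1$.
\end{enumerate}
\end{thm}

The total space has infinitely many generators.

\begin{thm}\label{thm:total}
Let $g\geq 8$. There is a ring homomorphism
\[
\Sym\Big(\bigoplus_{k\geq0}V_k\Big)\longrightarrow H^*(\cH^{\reg})
\]
which is an isomorphism in degrees $*\leq (g-3)/2$.
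\end{thm}

For $G=\SL_2$ this is a polynomial ring with one generator in each of the degrees $2,6,10,\dots$. The case of $\SL_3$ is worked out in Example \ref{ex:sl3}.

Both results rest on Theorem \ref{thm:general}, which computes the stable cohomology of the space of pluricanonical sections whose first jets avoid a given closed set. That theorem allows marked points and constructible coefficients. In Section \ref{sec:jets} we treat conditions imposed at finitely many marked points. In Section \ref{sec:general} we resolve the discriminant by exterior powers of a sheaf, and show that the resulting spectral sequence begins with a Koszul complex and then degenerates. Section \ref{sec:total} passes from the base to the abelian fibration, and Section \ref{sec:generators} identifies the generators with the spaces $V_k$.

For $G=\SL_n$ there is a larger open set $\B^{\sm}\supset\B^{\reg}$, on which the spectral curve $y^n+a_2y^{n-2}+\dots+a_n=0$ is smooth but may have arbitrary ramification over $C$. The group $\Gm$ acts on $\B$ with weights $d_i$. For an invariant open set $U$ that misses the zero section, we write $\pp U=[U/\Gm]$ and let $\eta\in H^2(\pp U)$ be the first Chern class of $U\to\pp U$. In Section \ref{sec:spectral} we prove the following.

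\begin{thm}\label{thm:spectral}
Let $g\geq8$, and consider degrees $*\leq(2g-2)/3$.
\begin{enumerate}
\item For every $n\geq2$ we have $H^*(\B^{\sm})=\qq$ and $H^*(\pp\B^{\sm})=\qq[\eta]$.
\item If $G$ has rank at least two, then $\eta=0$ on $\pp\B^{\reg}$, and $H^*(\pp\B^{\reg})$ is free on the quotient of $V_0$ by a line in degree $1$.
\end{enumerate}
\end{thm}

The case $n=2$ of part (1) is the result of \cite{CL} quoted above.

\begin{rem}
Several ingredients have precedents. The resolution of the discriminant is a sheaf-theoretic form of Vassiliev's method \cite{Va,Tom}, as in the work of Banerjee \cite{Ban} and Das--Howe \cite{DH}. For strata of differentials, Chen--Larson \cite{CL} compute on linear systems over $\M_{g,k}$ and eliminate the $\kappa$ classes using classes supported on the discriminant. The stratification by diagonals in Section \ref{sec:total} follows Looijenga \cite{Lo}. Without marked points, Theorem \ref{thm:general} has the form predicted by Aumonier's $h$-principle \cite{Au} together with stability for surfaces with tangential structure \cite{CM,RW}; see Tosteson \cite{Tos} for a homotopy-theoretic treatment of abelian differentials. We do not use these homotopy-theoretic results.
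\end{rem}

\section{Jets at marked points}\label{sec:jets}

In this section and the next, $d_1,\dots,d_r\geq2$ are arbitrary integers and $\B\to\M_g$ is the vector bundle with fiber $\bigoplus_i H^0(C,K^{d_i})$. Throughout, $g\geq 8$ and
\[
s=\lfloor(2g-2)/3\rfloor .
\]
Note that $s\leq g-4$. We call a map of graded vector spaces an \emph{$i$-equivalence} if it is bijective in degrees at most $i$ and injective in degree $i+1$. We write $\qq[\kappa]=\qq[\kappa_1,\kappa_2,\dots]$, with the $\kappa$ classes always pulled back from $\M_g$.

The following theorem is due to Harer, Looijenga and Madsen--Weiss \cite{Ha,Lo,MW}, with ranges due to Boldsen \cite{Bo} and Randal-Williams \cite{RW}. See \cite{Wa}, and \cite[Theorem 2.1]{CL} for this formulation.

\begin{thm}\label{thm:stab}
For all $k\geq 0$, the map $\qq[\kappa][\psi_1,\dots,\psi_k]\to H^*(\M_{g,k})$ is bijective in degrees at most $s$ and injective in degrees at most $2g/3$.
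\end{thm}

If $s+1$ is even, then $s+1=2g/3$. If $s+1$ is odd, the source vanishes in that degree. So the map is always an $s$-equivalence.

\subsection{Notation and Ext groups}
A sheaf always means a constructible sheaf of $\qq$-vector spaces. On a quotient stack we use the equivariant derived category. For a sheaf or bounded complex $\cS$ on a smooth stack $X$, we abbreviate
\[
\Ext^*_X(\cS)=\Ext^*_X(\cS,\qq_X).
\]
If $\cS$ is a local system, this is $H^*(X,\cS^\vee)$. If $\cS=\qq_Y$ with $Y$ closed, it is the cohomology $H^*_Y(X)$ with supports in $Y$. These groups have pullbacks and products, and they satisfy the K\"unneth formula.

Let $f\colon X'\to X$ be a representable map of smooth stacks, and let $d=\dim X'-\dim X$. Since $f^!\qq=\qq[2d]$, we have
\begin{equation}\label{eq:duality}
\Ext^q_X(Rf_!\cS)=\Ext^{q+2d}_{X'}(\cS).
\end{equation}
Applying this to the strata of a stratification gives, for a sheaf $\cS$,
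\begin{equation}\label{eq:vanishing}
\Ext_X^q(\cS)=0\ \text{ for } q<2c,\quad\text{if $\cS$ is supported in codimension at least $c$.}
\end{equation}
In particular, deleting a closed subset that meets the support of $\cS$ in codimension at least $c$ in $X$ does not change $\Ext^q_X(\cS)$ for $q\leq2c-2$.

\subsection{The jet map}
Let
\[
J=\bigoplus_{i=1}^r(\cc[z]/z^2)\,(dz)^{d_i},\qquad \Gamma=\operatorname{Aut}(\cc[z]/z^3)=\mathbb{G}_a\rtimes\Gm,\qquad \J=[J/\Gamma],
\]
where $\Gamma$ acts by change of coordinate. Then $H^*(\J)=\qq[\psi]$, where $\psi$ is the class of the cotangent line.

Let $\pi\colon\C\to\B$ be the universal curve, and let $\C_k=\B\times_{\M_g}\M_{g,k}$ be the space of $k$ distinct ordered points in its fibers. Taking first jets at these points defines a map
\[
e_k\colon\C_k\longrightarrow\J^k .
\]
We write $e=e_1$.

\begin{lem}\label{lem:jets}
Let $k\leq g-2$. Then $e_k$ is smooth. If $\cS$ is a sheaf on $\J^k$ supported in codimension at least $c$, then
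\[
\qq[\kappa]\otimes\Ext^*_{\J^k}(\cS)\longrightarrow\Ext^*_{\C_k}(e_k^*\cS)
\]
is an $(s+2c)$-equivalence.
\end{lem}

\begin{proof}
The line bundle $K^{d_i}(-2x_1-\dots-2x_k)$ has degree at least $2g$, so its first cohomology vanishes. Therefore
\[
\C_k\longrightarrow \M_{g,k}\times_{B\Gamma^k}\J^k
\]
is a surjection of vector bundles on $\M_{g,k}$. The map $\M_{g,k}\to B\Gamma^k$ is smooth, so $e_k$ is smooth. Since the displayed map is an affine bundle, we may compute $\Ext^*_{\C_k}(e_k^*\cS)$ on its target.

Let $\mathcal K$ be the derived direct image of $R\mathcal{H}om(\cS,\qq)$ under $\J^k\to B\Gamma^k$. By smooth base change, the map in the statement is
\[
\qq[\kappa]\otimes H^*(B\Gamma^k,\mathcal K)\longrightarrow H^*(\M_{g,k},\mathcal K).
\]
The complex $\mathcal K$ is bounded. Its cohomology sheaves are constant because $\Gamma$ is connected, and they vanish in degrees below $2c$ by \eqref{eq:vanishing}. For a constant sheaf placed in a degree at least $2c$, the map is an $(s+2c)$-equivalence by Theorem \ref{thm:stab}. By the five lemma this property passes to extensions, and hence to $\mathcal K$.
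\end{proof}

\section{The stable cohomology of discriminant complements}\label{sec:general}

Let $Z\subset J$ be a closed $\Gamma$-invariant subvariety of codimension at least $2$. Put
\[
F=J\smallsetminus Z,\qquad \F=[F/\Gamma],\qquad \Z=[Z/\Gamma],\qquad \Sigma=e^{-1}(\Z)\subset\C .
\]
Since $\pi$ is proper, $U=\B\smallsetminus\pi(\Sigma)$ is open. Let $U_l\subset\C_l$ be its preimage, so that $e_l$ maps $U_l$ to $\F^l$. A class $c\in H^m(\F)$ gives a class
\[
\kappa_c=\pi_*e^*c\in H^{m-2}(U).
\]
Let $V=H^{>2}(\F)[2]$, that is, $H^{>2}(\F)$ with degrees lowered by $2$. The classes $\kappa_c$ define a ring homomorphism $\Sym(V)\to H^*(U)$.

\begin{thm}\label{thm:general}
Let $l\geq0$ and let $\cS$ be a sheaf on $\F^l$. The map
\[
\Sym(V)\otimes\Ext^*_{\F^l}(\cS)\longrightarrow\Ext^*_{U_l}(e_l^*\cS)
\]
is an isomorphism in degrees at most $i_0=\min\{s,\,g-3-l\}$. In particular, $\Sym(V)\to H^*(U)$ is an isomorphism in degrees at most $s$.
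\end{thm}

We first discard a small subset of $\B$, outside which $\Sigma$ is finite over $\B$. Put $N=g-2$ and $b=\dim\B$. Let $\Sigma_k=e_k^{-1}(\Z^k)$. For $k\leq N$, Lemma \ref{lem:jets} gives
\begin{equation}\label{eq:dimsigma}
\dim\Sigma_k\leq (b+k)-2k=b-k .
\end{equation}
Let $\B'\subset\B$ be the complement of the closure of the image of $\Sigma_N$. A prime will denote restriction to $\B'$. We have $U\subset\B'$, and $\Sigma'\to\B'$ is finite with fewer than $N$ points in each fiber.

\begin{lem}\label{lem:small}
For $0\leq k\leq N$ we have $\dim(\Sigma_k\smallsetminus\Sigma_k')\leq b-N$.
\end{lem}

\begin{proof}
By \eqref{eq:dimsigma}, $\B\smallsetminus\B'$ has dimension at most $b-N$. This handles the part of $\Sigma_k\smallsetminus\Sigma'_k$ lying over points where the fiber of $\Sigma$ is finite. Over the remaining locus $\B_\infty$, the fiber of $\Sigma$ is the whole curve. Hence $\dim\B_\infty+N\leq\dim\Sigma_N\leq b-N$, and the part of $\Sigma_k$ over $\B_\infty$ has dimension at most $b-2N+k\leq b-N$.
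\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
\textbf{The spectral sequence.}
Let $A=\pi_*\qq_{\Sigma'}$. Its stalk at a point of $\B'$ is the space of functions on the fiber of $\Sigma$. Let $u$ be the section given by the constant function $1$, and form the complex
\[
L=\big[\,\qq\xrightarrow{\,u\,}A\xrightarrow{\,u\wedge\,}\Lambda^2A\xrightarrow{\,u\wedge\,}\cdots\big],
\]
with $\Lambda^kA$ in degree $k$. It is bounded, because $\Lambda^kA=0$ for $k\geq N$. It is exact at every point where $u\neq0$, that is, outside $U$. Thus $L$ is a resolution of the extension by zero of $\qq_U$.

Let $\cS_!$ be the extension of $\cS$ by zero to $\J^l$. On $\C_l'$, the complex $e_l^*\cS_!\otimes L$ resolves the extension by zero of $e_l^*\cS|_{U_l}$. Filtering by the degree in $L$ gives a spectral sequence
\begin{equation}\label{eq:ss}
E_1^{-k,q}=\Ext^q_{\C_l'}(e_l^*\cS_!\otimes\Lambda^kA)\ \Longrightarrow\ \Ext_{U_l}^{q-k}(e_l^*\cS).
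\end{equation}

The element $u$ is primitive for the usual coproduct of the exterior algebra. So the coproduct $L\to L\otimes L$ is a map of filtered complexes. Over $U$ it is the identity of $\qq$, so it induces the cup product. Consequently \eqref{eq:ss} is multiplicative when $l=0$ and $\cS=\qq$, and in general it is a module over that case.

\medskip
\textbf{The first page.}
Write $i=q-k$ for the total degree, and assume $i\leq i_0+1$. The sheaf $\Lambda^kA$ is supported in codimension at least $k$ by \eqref{eq:dimsigma}. So \eqref{eq:vanishing} shows that $E_1^{-k,q}=0$ unless $k\leq i$. For such $k$ we have $k+l\leq g-2$.

An alternating function of $k$ variables vanishes on the diagonals. Hence $\Lambda^kA$ is the sign-isotypic part of the direct image with proper supports of $\qq_{\Sigma_k'}$. Moreover, wherever $e_l^*\cS_!$ has a nonzero stalk, the $l$ marked points lie outside $\Sigma$, so they are distinct from any $k$ points of $\Sigma$. By \eqref{eq:duality},
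\begin{equation}\label{eq:E1}
E_1^{-k,q}=\Ext^{\,i+3k}_{\C'_{l+k}}\big(e_{l+k}^*(\cS_!\boxtimes\qq_{\Z^k})\big)^{\mathrm{sgn}} ,
\end{equation}
where the symmetric group permutes the last $k$ points.

By Lemma \ref{lem:small}, the part of the support lost in passing from $\C_{l+k}$ to $\C'_{l+k}$ has codimension at least $N+k$. Since $k\leq i\leq s+1\leq N-1$, we have $i+3k\leq 2(N+k)-2$. So we may drop the prime in \eqref{eq:E1}.

Put $P=H^*_{\Z}(\J)$, which vanishes in degrees below $4$. The sheaf $\cS_!\boxtimes\qq_{\Z^k}$ is supported in codimension at least $2k$, and its Ext groups on $\J^{l+k}$ are $\Ext^*_{\F^l}(\cS)\otimes P^{\otimes k}$. After regrading by total degree, the sign-isotypic part of $P^{\otimes k}$ is $\Sym^k(P[3])$, which lies in degrees at least $k$. We apply Lemma \ref{lem:jets} with $c=2k$, noting that $i+3k\leq s+4k$ whenever $i\leq s$. It shows that
\begin{equation}\label{eq:koszul}
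\qq[\kappa]\otimes\Sym(P[3])\otimes\Ext^*_{\F^l}(\cS)\longrightarrow E_1
\end{equation}
is an $i_0$-equivalence for the total degree. Here we take \eqref{eq:koszul} to be the map given by multiplication in the spectral sequence. The iterated coproduct $\Lambda^kA\to A^{\otimes k}$ is the alternation map, so the product of $k$ elements of $P$ is their alternated external product. Thus, for each $k$, this map agrees with that of Lemma \ref{lem:jets} up to signs and a nonzero scalar.

\medskip
\textbf{The second page.}
The differential $d_1$ is a derivation, and it vanishes on $\qq[\kappa]$ and on $\Ext^*_{\F^l}(\cS)$. On $P$ it is induced by $u\colon\qq\to A$. Up to sign, it is therefore the composite
\[
P\longrightarrow H^{\geq4}(\J)\xrightarrow{\ \pi_*e^*\ }H^*(\B'),
\]
whose second arrow sends $\psi^{j+1}$ to $\kappa_j$. It follows that \eqref{eq:koszul} is a map of complexes, if we regard $\qq[\kappa]\otimes\Sym(P[3])$ as the free graded-commutative algebra on the two-term complex
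\begin{equation}\label{eq:twoterm}
P[3]\longrightarrow H^{\geq4}(\J)[2].
\end{equation}

Let $V^\circ\subset V$ be the image of $H^{\geq 4}(\J)[2]$. By the long exact sequence
\[
\cdots\to P^m\to H^m(\J)\to H^m(\F)\xrightarrow{\ \partial\ }P^{m+1}\to\cdots,
\]
the cokernel of \eqref{eq:twoterm} is $V^\circ$ and its kernel is $V/V^\circ$. Over $\qq$, the functor $\Sym$ commutes with taking cohomology. Hence, in total degrees at most $i_0$,
\begin{equation}\label{eq:E2}
E_2=\Sym(V^\circ\oplus V/V^\circ)\otimes\Ext^*_{\F^l}(\cS).
\end{equation}

\medskip
\textbf{Degeneration.}
Let $c\in H^m(\F)$ with $m>2$. On $\C'$, the complex $[\qq\to\qq_{\Sigma'}]$ resolves the extension by zero of the constant sheaf on the complement of $\Sigma'$. So $e^*c$ is a morphism $[\qq\to\qq_{\Sigma'}]\to\qq[m]$, and $\kappa_c$ is the composite
\[
L\longrightarrow[\qq\to A]\longrightarrow R\pi_*[\qq\to\qq_{\Sigma'}]\longrightarrow R\pi_*\qq[m]\longrightarrow\qq[m-2].
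\]
This factors through the quotient of $L$ in degrees $0$ and $1$. Its restriction to $A[-1]$ is the class of $\partial c$, up to sign. Thus $\partial c$ is a permanent cycle that represents $\kappa_c$. If $\partial c=0$, then $\kappa_c$ is represented by the corresponding element of $V^\circ$ in the column $k=0$.

All of \eqref{eq:E2} is therefore spanned by products of permanent cycles, and $E_2=E_\infty$ in total degrees at most $i_0$. Filter $\Sym(V)$ by giving $V^\circ$ level $0$ and $V$ level $1$. The map in the theorem respects filtrations, and its associated graded map is the isomorphism \eqref{eq:E2}.
\end{proof}

\section{The stable cohomology of the Hitchin fibration}\label{sec:total}

We return to the group $G$. Now $J=\fc\times\fc$, where the pair $(x,v)$ stands for the jet $x+vz$. We take
\[
Z=\{(x,v):\Delta(x)=0,\ d\Delta_x(v)=0\}.
\]
This is the locus where the first jet of $\Delta(a)$ vanishes, so it is $\Gamma$-invariant and $U=\B^{\reg}$. It has codimension $2$ because $\Delta$ is reduced.

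Let $\widetilde F=F\times_{\fc}\ft$, with $\Gamma$ acting on $\ft$ as on $\ft\,dz$. This is an open subset of $\ft\times\fc$. The quotient $\widetilde\F=[\widetilde F/\Gamma]$ has a finite map $q\colon\widetilde\F\to\F$, whose pullback along $e$ is the universal cameral cover. Let $\ft_\qq$ be the rational span of the coroots, and define
\[
\T=(q_*\qq\otimes\ft_\qq)^W .
\]
The stalk of $q^*\T$ at $(y,v)\in\widetilde F$ is the subspace of $\ft_\qq$ fixed by the stabilizer of $y$. Define graded vector spaces
\[
V_0'=H^{>2}(\F)[2],\qquad V_k'=\Ext^*_{\F}(\Sym^k\T)[2-2k]\quad(k\geq1).
\]

Let $\mathbb H$ be the local system on $U$ with fiber $(H^1(\widetilde C)\otimes\ft_\qq^*)^W$. We use the standard description of the regular Hitchin fibers \cite{Fa,DG,DP}. Up to a gerbe for the finite center of $G$, the map $\cH^{\reg}\to U$ is smooth and projective. Its fibers are torsors under abelian varieties, and their first cohomology groups form the local system $\mathbb H$. By Deligne's theorem \cite{De} the Leray spectral sequence degenerates. So $H^*(\cH^{\reg})$ has a multiplicative filtration with associated graded algebra
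\[
\mathsf A=\bigoplus_{m\geq0}H^{*-m}(U,\Lambda^m\mathbb H).
\]

\begin{prop}\label{prop:total}
There is a ring homomorphism $\Sym\big(\bigoplus_{k\geq0}V_k'\big)\to\mathsf A$ which is an isomorphism in degrees at most $(g-3)/2$.
\end{prop}

\begin{proof}
We first express $\mathsf A$ in terms of fiber powers of the curve. The ring $\cc[\ft]$ has a homogeneous basis over $\cc[\fc]$ with exactly one element of degree $0$. Hence the direct image of $\mathcal O_{\widetilde C}$ on $C$ is the sum of $\mathcal O_C$ and negative powers of $K$, so $\widetilde C$ is connected. Therefore $W$ acts trivially on $H^0(\widetilde C)$ and $H^2(\widetilde C)$. Since $\ft^W=0$, Poincar\'e duality on $\widetilde C$ gives
\[
R\pi_*e^*\T=\mathbb H^\vee[-1].
\]

Let $X_m$ be the $m$-th fiber power of the universal curve over $U$, and let $\T_m$ be the external tensor product of $m$ copies of $e^*\T$. The direct image of $\T_m$ on $U$ is $(\mathbb H^\vee[-1])^{\otimes m}$, whose $\mathbb S_m$-invariant part is $\Lambda^m\mathbb H^\vee[-m]$. By \eqref{eq:duality},
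\begin{equation}\label{eq:powers}
H^{i-m}(U,\Lambda^m\mathbb H)=\Ext^i_{X_m}(\T_m)^{\mathbb S_m}.
\end{equation}
Up to nonzero scalars, the product in $\mathsf A$ corresponds to the symmetrized external product.

Let $\delta\colon X_1\to X_k$ be the small diagonal. Restriction gives a map $\T_k\to\delta_*e^*\T^{\otimes k}$. So a class $c\in\Ext^j_\F(\T^{\otimes k})$ defines a class
\[
\delta_*e^*c\in\Ext^{j+2k-2}_{X_k}(\T_k).
\]
Taking $\mathbb S_k$-invariants gives a map from $V_k'$ to the summand $m=k$ of $\mathsf A$. Together with the classes $\kappa_c$ for $k=0$, these maps define the homomorphism. Give $V_k'$ weight $k$, so that the part of weight $m$ of the source maps to the $m$-th summand.

Fix a degree $i\leq(g-3)/2$. We have $\Ext^0_\F(\T)=0$, because this group injects into $(\ft_\qq^*)^W$ by \eqref{eq:vanishing}. It follows that $V_k'$ lies in degrees at least $k$ for every $k$. Thus both sides vanish in degree $i$ and weight $m>i$, and we may assume $m\leq i$.

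Stratify $X_m$ by the partitions $\Pi$ of the set $\{1,\dots,m\}$, according to which points coincide. If $\Pi$ has $l$ blocks, its stratum is isomorphic to $U_l$ and has codimension $m-l$. On this stratum, $\T_m$ is the pullback of the sheaf $\boxtimes_{B\in\Pi}\T^{\otimes|B|}$ on $\F^l$. Since $l\leq m\leq i$, we have $i\leq\min\{s,g-3-l\}$. By \eqref{eq:duality} and Theorem \ref{thm:general}, the first page of the spectral sequence of this stratification is, in total degrees at most $i$,
\begin{equation}\label{eq:partitions}
\bigoplus_\Pi\ \Sym(V_0')\otimes\bigotimes_{B\in\Pi}\Ext^*_\F(\T^{\otimes|B|})[2-2|B|].
\end{equation}

The closure of the stratum of $\Pi$ is $X_l$, and the jet map to $\F^l$ is defined on all of $X_l$. So each class in the summand of $\Pi$ extends to the closure of its stratum, and is a permanent cycle. For a decomposable class, the direct image of this extension in $X_m$ is the external product of the classes $\delta_*e^*c_B$, multiplied by a class from $\Sym(V_0')$. Hence these products identify \eqref{eq:partitions} with $\Ext^*_{X_m}(\T_m)$ in degrees at most $i$, equivariantly for $\mathbb S_m$.

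The $\mathbb S_m$-invariants of \eqref{eq:partitions} form the part of weight $m$ of $\Sym(\bigoplus_kV_k')$. The proposition now follows from \eqref{eq:powers}.
\end{proof}

\section{The generators and the root arrangement}\label{sec:generators}

\begin{prop}\label{prop:generators}
For every $k\geq0$ there is an isomorphism of graded vector spaces $V_k'\cong V_k$.
\end{prop}

\begin{proof}
The smooth locus $D^{\sm}$ of the discriminant is $(\bigsqcup_HM^H)/W$. Indeed, near the image of $y\in\ft$, the hypersurface $D$ is the product of a smooth factor with the discriminant of the stabilizer of $y$, and the latter is singular when the stabilizer has rank at least two. Therefore $\widetilde F$ is the union of the open set $\widetilde F_0=M\times\fc$ and the disjoint smooth divisors
\[
\widetilde F_H=\{(y,v):y\in M^H,\ \tau(y,v)\neq0\},\qquad\tau(y,v)=d\Delta_{\bar y}(v),
\]
where $\bar y$ is the image of $y$ in $\fc$. Write $\widetilde\F_0$ and $\widetilde\F_H$ for their quotients by $\Gamma$.

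Affine bundles and unipotent groups do not affect cohomology, so $H^*(\widetilde\F_0)=H^*(\pp M)$. On $\widetilde F_H$, the function $\tau$ is the leading coefficient of a $\nu$-differential at a simple zero. So $\Gamma$ acts on it through a character of weight $\nu+1$, and
\[
\widetilde\F_H=[\{\tau=1\}/(\mathbb G_a\rtimes\mu_{\nu+1})].
\]
The slice $\{\tau=1\}$ is an affine bundle over $M^H$. The group $\mu_{\nu+1}$ acts on $M^H$ by scalars, hence trivially on its cohomology. Pulling back to the slice therefore gives $H^*(\widetilde\F_H)\cong H^*(M^H)$.

Let $\cS=\Sym^k\T$, which is $\qq$ when $k=0$. Since $\cS=(q_*q^*\cS)^W$, equation \eqref{eq:duality} gives $\Ext^*_\F(\cS)=\Ext^*_{\widetilde\F}(q^*\cS)^W$. The sheaf $q^*\cS$ is a subsheaf of the constant sheaf $\Sym^k\ft_\qq$. It is the whole sheaf on $\widetilde\F_0$, and it is $\Sym^k(H\cap\ft_\qq)$ on $\widetilde\F_H$. We obtain a long exact sequence
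\[
\cdots\to\Ext^j_{\widetilde\F}(q^*\cS)\to H^j(\pp M)\otimes\qq[\ft]_k\xrightarrow{\ \partial\ }\bigoplus_HH^{j-1}(M^H)\otimes\qq[H]_k\to\Ext^{j+1}_{\widetilde\F}(q^*\cS)\to\cdots .
\]
By naturality for the inclusion into the constant sheaf, $\partial$ is the tensor product of the residue map with restriction of polynomials. Residues commute with pullback along the smooth maps $\widetilde F\to\widetilde\F$ and $\widetilde F\to\ft$, so the residue here is the usual map $\Res_H$. On $W$-invariants, $\partial$ is thus the map $\res$ of the introduction, and we get exact sequences
\[
0\to Q^{j-2,k}/\res(R^{j-1,k})\to\Ext^j_\F(\Sym^k\T)\to\ker(\res|_{R^{j,k}})\to0 .
\]
Raising degrees by $2k-2$ and keeping the positive part proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:total}]
Propositions \ref{prop:total} and \ref{prop:generators} show that the associated graded algebra $\mathsf A$ is freely generated by $\bigoplus_kV_k$ in the stated range. Lift a homogeneous basis of each $V_k$ to $H^*(\cH^{\reg})$. The resulting ring homomorphism is an isomorphism on associated graded spaces in this range, and so it is an isomorphism there.
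\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:base}]
The first assertion follows from Theorem \ref{thm:general} and Proposition \ref{prop:generators}. It remains to compute $V_0$.

By Brieskorn's theorem \cite{Br}, the cohomology of an arrangement complement is the algebra of differential forms generated by the logarithmic differentials of its linear equations. Suppose that such a form on $M$ has zero residue along every $H$. Then it extends holomorphically to $\ft$. It is invariant under scaling, so it vanishes if its degree is positive. Hence $\res$ is injective on $R^{j,0}$ for $j\geq1$. It follows that $V_0$ is a quotient of $H^{>0}(D^{\sm})$, and so lies in degrees $1,\dots,r-1$.

Write $p(X)$ for the Poincar\'e polynomial of $X$ in the variable $t$. We have a $W$-equivariant isomorphism $H^*(M)=H^*(\pp M)\otimes H^*(\cc^*)$. Thus the Poincar\'e polynomial of $V_0$ is the part of positive degree of
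\begin{equation}\label{eq:poincare}
p(D^{\sm})-\frac1t\left(\frac{p(M/W)}{1+t}-1\right).
\end{equation}

Let $\Conf_m(X)$ denote the space of $m$ distinct unordered points of $X$. We use the formula
\begin{equation}\label{eq:conf}
\sum_{m\geq0}p\big(\Conf_m(\cc\smallsetminus\{h\text{ points}\})\big)z^m=\frac{1+tz^2}{(1-z)(1-tz)^h}.
\end{equation}
To see this, note that these spaces are finite quotients of arrangement complements, so their Betti numbers are determined by their point counts over $\mathbb F_q$ \cite{Le}. Monic squarefree polynomials that do not vanish at $h$ given points have generating function $(1-qw^2)/((1-qw)(1+w)^h)$. Substituting $w=z/q$ and $q=-1/t$ gives \eqref{eq:conf}.

Put $[m]=1+t+\dots+t^{m-1}$. Formula \eqref{eq:conf} gives $p(\Conf_m\cc)=1+t$ for $m\geq2$, and for $m\geq 1$ it gives
\[
p(\Conf_m\cc^*)=(1+t)[m],\qquad
p\big(\Conf_m(\cc\smallsetminus\{0,1\})\big)=\sum_{j=0}^{m-1}(2j+1)t^j+(m+1)t^m .
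\]

For $\SL_n$, the space $D^{\sm}$ consists of the trace-free monic polynomials with one double root and all other roots simple. Translating the double root to $0$ identifies it with $\Conf_{n-2}\cc^*$. Since $p(M/W)=1+t$, the expression \eqref{eq:poincare} equals $(1+t)[n-2]$. This proves (1).

In types $B_n$ and $C_n$, taking squares of the coordinates gives $M/W=\Conf_n\cc^*$. A point of $D^{\sm}$ has either a simple root at $0$ or a nonzero double root, so
\[
D^{\sm}=\Conf_{n-1}\cc^*\ \sqcup\ \big(\cc^*\times\Conf_{n-2}(\cc\smallsetminus\{0,1\})\big).
\]
Then \eqref{eq:poincare} equals $t[n-1]+(1+t)\,p(\Conf_{n-2}(\cc\smallsetminus\{0,1\}))$. Expanding this proves (2).

In types $B_2$ and $G_2$, the space $D^{\sm}$ consists of two copies of $\cc^*$, and $H^2(\pp M)=0$. This proves (3).
\end{proof}

\begin{example}\label{ex:sl3}
For $\SL_2$, both $\pp M$ and $M^H$ are points. The generators in Theorem \ref{thm:total} come from the positive powers of the quadratic invariant, and have degrees $2,6,10,\dots$.

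For $\SL_3$, use coordinates $x_1,x_2,x_3$ with sum zero, put $p_2=\sum x_i^2$, and take $H=\{x_1=x_2\}$. The space $R^{0,*}=\qq[\ft]^W$ is a polynomial ring on generators of degrees $2$ and $3$. The space $R^{1,*}$ consists of the polynomials symmetric in $x_1,x_2$ whose three conjugates sum to zero. It is free over $\qq[\ft]^W$ on $x_3$ and $x_3^2-p_2/3$. Each of $Q^{0,k}$ and $Q^{1,k}$ is one dimensional.

None of $x_3$, $x_3^2-p_2/3$ and $p_2$ vanishes identically on $H$. So $\res\colon R^{1,k}\to Q^{0,k}$ is surjective for every $k\geq1$. The generators of the stable cohomology of $\cH^{\reg}$ are therefore counted by the series
\[
\frac1{t^2}\left(\frac1{(1-t^4)(1-t^6)}-1\right)+\frac{t^7}{(1-t^2)(1-t^6)}+\frac{t}{1-t^2}.
\]
The three terms come from $R^{0,*}$, from the kernel of $\res$ on $R^{1,*}$, and from $Q^{1,*}$.
\end{example}

\section{Smooth spectral curves and projectivization}\label{sec:spectral}

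Let $G=\SL_n$. Write a point of $J$ as $f_0(y)+zf_1(y)$, the first jet of the equation of the spectral curve. Now let $Z\subset J$ be the locus where $f_0$, $f_0'$ and $f_1$ have a common root. This says that the spectral curve is singular somewhere above the marked point. So $Z$ is closed and $\Gamma$-invariant, and the corresponding open set is $U=\B^{\sm}$.

\begin{lem}\label{lem:sphere}
This $Z$ has codimension $2$, and $H^*(\F)=\qq[\psi]/(\psi^2)$.
\end{lem}

\begin{proof}
Drop the condition on the trace, so that $f_0$ is any monic polynomial of degree $n$ and $f_1$ is any polynomial of degree less than $n$. Let $Z^+\subset\cc^{2n}$ be the corresponding locus. The substitutions $y\mapsto y+\alpha+\beta z$ identify the pair $(\cc^{2n},Z^+)$ with $(J,Z)\times\cc^2$.

Let $I_k$ be the space of pairs $(f_0,f_1)$ together with $k$ distinct ordered common roots of $f_0$, $f_0'$ and $f_1$. It is empty if $2k>n$. Otherwise it is an affine bundle of rank $2n-3k$ over the ordered configuration space of $k$ points in $\cc$. For $k\geq2$, the sign representation does not occur in the cohomology of that configuration space \cite{Va}, so $H_c^*(I_k)^{\mathrm{sgn}}=0$.

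The map $I_1\to Z^+$ is finite and surjective. Let $A$ be the direct image of $\qq$. As in Section \ref{sec:general}, the complex $\qq\to A\to\Lambda^2A\to\cdots$ is exact on $Z^+$, and $H^*_c(Z^+,\Lambda^kA)=H_c^*(I_k)^{\mathrm{sgn}}$. Hence $H_c^*(Z^+)=H_c^*(I_1)$, where $I_1\cong\cc^{2n-2}$. It follows that $Z$ has codimension $2$ and that $F$ has the rational cohomology of $S^3$.

The subgroup $\Gm\subset\Gamma$ acts on $F$ with finite stabilizers, because its weights on $J$ are nonzero and $0\in Z$. So $H^*(\F)=H^*([F/\Gm])$ is finite dimensional. In the spectral sequence of $[F/\Gm]\to B\Gm$, the generator of $H^3(F)$ must therefore transgress to a nonzero multiple of $\psi^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spectral}]
By Lemma \ref{lem:sphere} and Theorem \ref{thm:general}, $H^i(\B^{\sm})=0$ for $1\leq i\leq s$. The Gysin sequence then shows that $H^1(\pp\B^{\sm})=0$, and that multiplication by $\eta$ is an isomorphism from $H^{i-2}(\pp\B^{\sm})$ to $H^i(\pp\B^{\sm})$ for $2\leq i\leq s$. This proves (1).

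For (2), we construct a unit on $\B^{\reg}$ of nonzero weight. On each $M^H$, let $\phi$ be the product of the $\nu-2$ roots that do not vanish on $H$. These functions are compatible with $W$, so they define a unit on $D^{\sm}$ of weight $\nu-2$. With $\tau$ as in Proposition \ref{prop:generators}, the function $\phi^{\nu+1}/\tau^{\nu-2}$ is $\Gamma$-invariant. It therefore has a well-defined nonzero value at each of the $\nu(2g-2)$ zeros of $\Delta(a)$. Let $w$ be the product of these values, which is a unit on $\B^{\reg}$.

Under the scaling action on $\B$, the function $\phi$ has weight $\nu-2$ and $\tau$ has weight $\nu$. So $w$ has weight $(\nu-2)\nu(2g-2)$, which is nonzero when $G$ has rank at least two. Hence $\eta=0$, and the class $\xi\in H^1(\B^{\reg})$ of $w$ restricts nontrivially to the orbits of $\Gm$. By the Leray--Hirsch theorem, $H^*(\B^{\reg})$ is a free module over $H^*(\pp\B^{\reg})$ with basis $1,\xi$. Therefore
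\[
H^*(\pp\B^{\reg})\cong H^*(\B^{\reg})/(\xi)
\]
as rings. By Theorem \ref{thm:base}, $\xi$ spans a line in the degree one part of $V_0$, and (2) follows.
\end{proof}

\begin{thebibliography}{ERW}

\bibitem[Au]{Au} A. Aumonier, \emph{An $h$-principle for complements of discriminants}, arXiv:2112.00326.

\bibitem[Ban]{Ban} O. Banerjee, \emph{Filtration of cohomology via symmetric semisimplicial spaces}, arXiv:1909.00458.

\bibitem[Bas]{Bas} M. Basok, \emph{Discriminant and Hodge classes on the space of Hitchin covers}, Lett. Math. Phys. 110 (2020).

\bibitem[Bo]{Bo} S. Boldsen, \emph{Improved homological stability for the mapping class group with integral or twisted coefficients}, Math. Z. 270 (2012).

\bibitem[Br]{Br} E. Brieskorn, \emph{Sur les groupes de tresses (d'apr\`es V. I. Arnol'd)}, S\'eminaire Bourbaki, Exp. 401, Lecture Notes in Math. 317 (1973).

\bibitem[CL]{CL} D. Chen and H. Larson, \emph{Independence of tautological classes and cohomological stability for strata of differentials}, arXiv:2603.23850.

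\bibitem[CM]{CM} R. Cohen and I. Madsen, \emph{Surfaces in a background space and the homology of mapping class groups}, Proc. Sympos. Pure Math. 80, Part 1 (2009).

\bibitem[DH]{DH} R. Das and S. Howe, \emph{Cohomological and motivic inclusion--exclusion}, Compos. Math. 160 (2024).

\bibitem[De]{De} P. Deligne, \emph{Th\'eor\`eme de Lefschetz et crit\`eres de d\'eg\'en\'erescence de suites spectrales}, Publ. Math. IH\'ES 35 (1968).

\bibitem[DG]{DG} R. Donagi and D. Gaitsgory, \emph{The gerbe of Higgs bundles}, Transform. Groups 7 (2002).

\bibitem[DP]{DP} R. Donagi and T. Pantev, \emph{Langlands duality for Hitchin systems}, Invent. Math. 189 (2012).

\bibitem[ERW]{ERW} J. Ebert and O. Randal-Williams, \emph{Stable cohomology of the universal Picard varieties and the extended mapping class group}, Doc. Math. 17 (2012).

\bibitem[Fa]{Fa} G. Faltings, \emph{Stable $G$-bundles and projective connections}, J. Algebraic Geom. 2 (1993).

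\bibitem[Ha]{Ha} J. Harer, \emph{Stability of the homology of the mapping class groups of orientable surfaces}, Ann. of Math. 121 (1985).

\bibitem[Hi]{Hi} N. Hitchin, \emph{Stable bundles and integrable systems}, Duke Math. J. 54 (1987).

\bibitem[KZ]{KZ} D. Korotkin and P. Zograf, \emph{Tau functions, Hodge classes, and discriminant loci on moduli spaces of Hitchin's spectral covers}, J. Math. Phys. 59 (2018).

\bibitem[Le]{Le} G. Lehrer, \emph{The $\ell$-adic cohomology of hyperplane complements}, Bull. London Math. Soc. 24 (1992).

\bibitem[Lo]{Lo} E. Looijenga, \emph{Stable cohomology of the mapping class group with symplectic coefficients and of the universal Abel--Jacobi map}, J. Algebraic Geom. 5 (1996).

\bibitem[MW]{MW} I. Madsen and M. Weiss, \emph{The stable moduli space of Riemann surfaces: Mumford's conjecture}, Ann. of Math. 165 (2007).

\bibitem[RW]{RW} O. Randal-Williams, \emph{Resolutions of moduli spaces and homological stability}, J. Eur. Math. Soc. 18 (2016).

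\bibitem[Tom]{Tom} O. Tommasi, \emph{Stable cohomology of spaces of non-singular hypersurfaces}, Adv. Math. 265 (2014).

\bibitem[Tos]{Tos} P. Tosteson, \emph{Stable homology of strata of abelian differentials}, arXiv:2603.24563.

\bibitem[Va]{Va} V. Vassiliev, \emph{How to calculate homology groups of spaces of nonsingular algebraic projective hypersurfaces}, Proc. Steklov Inst. Math. 225 (1999).

\bibitem[Wa]{Wa} N. Wahl, \emph{Homological stability for mapping class groups of surfaces}, Handbook of Moduli, Vol. III, Adv. Lect. Math. 26 (2013).

\end{thebibliography}

\end{document}
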